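# Saddle solutions of the magnetic Ginzburg–Landau equations: uniqueness in all even dimensions and non-minimality for every λ > 1

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $\lambda>0$, consider the energy density
$$e(\psi,A)=|\nabla_A\psi|^2+|dA|^2+\tfrac\lambda4(1-|\psi|^2)^2$$
and its Euler–Lagrange equations
$$-\Delta_A\psi=\tfrac\lambda2(1-|\psi|^2)\psi,\qquad d^*dA=\operatorname{Im}(\bar\psi\,\nabla_A\psi).\tag{GL}$$
A solution is *minimizing* if no smooth compactly supported perturbation lowers its energy.

### Known results

Liu, Ma, Wei and Wu [LMWW, Theorems 1.1 and 1.2] obtained two kinds of solutions in $\mathbb R^4$ for every $\lambda>0$. The first is a saddle solution vanishing on two orthogonal planes. The second is a family concentrating near a smooth neck joining these planes. They conjectured that both are minimizing. Liu, Wei and Ye [LWY] later proved stability of the neck family.

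For $\lambda=1$, Badran and del Pino [BdP] constructed further solutions. Badran [B] proved that stable solutions in $\mathbb R^4$ with quadratic energy growth solve Bradlow's first-order equations. He also proved that every algebraic curve in $\mathbb C^2$ is the zero set of a minimizing solution. Those arguments require self-duality.

In the plane, for each $k\ge1$ and $\lambda>0$ there is a smooth radial vortex
$$\big(F^{(k)}(r)e^{ik\theta},\ (k-P^{(k)}(r))\,d\theta\big),$$
whose energy we denote by $E^{(k)}$. We use the following standard facts [BC, P].

- It minimizes the energy among radial configurations of degree $k$.
- For $r>0$, $F^{(k)}$ increases from $0$ to $1$ and $P^{(k)}$ decreases from $k$ to $0$, with nonzero derivatives.
- The ratio $F^{(k)}/r^k$ has a positive limit at $0$.
- The functions $1-F^{(k)}$ and $P^{(k)}$ decay exponentially with their derivatives.

Gustafson and Sigal [GS] proved that this vortex is linearly unstable when $k\ge2$ and $\lambda>1$. Murakami [M] recently proved uniqueness of the radial vortex for all $k$ and $\lambda$.

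### New results

Write $z_j=r_je^{i\theta_j}$ on $\mathbb C^N$. For $n\in\mathbb N_0^N$, let $I=\{j:n_j>0\}$. Sums and products over $j$ run over $I$. A function is *invariant* if it is independent of $\theta_j$ for all $j\in I$.

A *saddle solution of type $n$* is a smooth solution of (GL) of the form
$$\psi=f\,e^{i\sum n_j\theta_j},\qquad A=\sum (n_j-p_j)\,d\theta_j,\tag{1}$$
where $f$ and $p_j$ are real and invariant, the $p_j$ are bounded, and $0<f\le1$ where $z^n\ne0$. The saddle solution of [LMWW] has type $(1,1)$.

**Theorem A.** *For every $\lambda>0$, $N\ge1$ and $n\in\mathbb N_0^N$, there is exactly one saddle solution $U_n$ of type $n$. The function $\psi/z^n$ is smooth and positive, and*
$$f\le\prod F^{(n_j)}(r_j),\qquad P^{(n_j)}(r_j)\le p_j\le Ce^{-cr_j},\qquad 1-f+e(U_n)\le C\sum e^{-cr_j}.$$
*Moreover, with $\omega_{2N-2}$ the volume of the unit ball in $\mathbb R^{2N-2}$,*
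$$\lim_{R\to\infty}\frac1{\omega_{2N-2}R^{2N-2}}\int_{B_R}e(U_n)=\sum E^{(n_j)}.$$

This extends [LMWW, Theorem 1.1] to all even dimensions and all multiplicities, and adds uniqueness and asymptotics. Our main result decides minimality for all $\lambda\ge1$.

**Theorem B.** *Let $\lambda\ge1$ and $n_1+\dots+n_N\ge2$. Then $U_n$ is minimizing if and only if $\lambda=1$. For every $\lambda>1$, some compactly supported perturbation lowers the energy of $U_{(1,1)}$ by more than*
$$\frac{\pi^2(\lambda-1)}{35\lambda}.$$

Thus **the conjecture of [LMWW] is false for every $\lambda>1$**, although the zero set of the saddle is area minimizing. The proof compares the finite energy contributed by the crossing with the Gauss–Bonnet term in the energy of a very large neck.

For $\lambda=1$, we also extend Badran's existence theorem to all dimensions and to non-algebraic divisors. Let $|Z|$ be the area measure of a divisor $Z$, counted with multiplicity.

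**Theorem C.** *Let $\lambda=1$, and let $Z$ be the divisor of an entire function $\Phi\not\equiv0$ on $\mathbb C^N$. Suppose that for some $R>0$,*
$$\sup_x\frac{4\pi|Z|(B_R(x))}{|B_R|}<1.$$
*Then Bradlow's equations have a solution with $|\psi|\le1$ and divisor $Z$, and it is minimizing. If instead the infimum of this ratio exceeds $1$, there is no such solution.*

Every polynomial satisfies the hypothesis. We do not decide minimality for $\lambda<1$, linear stability of $U_{(1,1)}$ for $\lambda\ne1$, or minimality of the neck family for $\lambda\neq1$.

## 2. Proof of Theorem A

Put $\partial_j=\partial_{r_j}$ and $L_j=\Delta-\frac2{r_j}\partial_j$. For the ansatz (1), we have $d^*A=0$, and (GL) becomes
$$\Delta f=f\Big(\sum\frac{p_j^2}{r_j^2}-\frac\lambda2(1-f^2)\Big),\qquad L_jp_j=f^2p_j.\tag{2}$$
By equivariance and Taylor's formula, $\tilde f=\psi/z^n$ and $(n_j-p_j)/r_j^2$ are smooth. Their derivatives are controlled by those of $(\psi,A)$.

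We repeatedly use the following maximum principle.

**(MP)** Let $\mathcal L=\Delta+\sum (b_j/r_j)\partial_j$, where $b_j$ is continuous, $|b_j|\le C(1+r_j)$, and $b_j\ge-2$ on $\{r_j=0\}$. If $u$ is smooth, invariant and bounded above, there are points $x_k$ with
$$u(x_k)\to\sup u,\qquad \limsup\mathcal Lu(x_k)\le0.$$

To see this, maximize $u-k^{-1}\sqrt{1+|x|^2}$. The same argument works on a closed subregion, provided $u$ is smooth where it is positive, $\sup u>0$, and $u\le0$ on the boundary.

### A priori estimates

**Lemma 1.** *Let $\delta$ be invariant, continuous, bounded above, and smooth for $r_j>0$. If $\delta\le0$ on $\{r_j=0\}$ and $L_j\delta\ge0$ on $\{\delta>0\}$, then $\delta\le0$.*

*Proof.* Otherwise $u=\delta-\varepsilon r_j$ has positive supremum for small $\varepsilon$. Where $u>0$, we have $0<r_j\le C/\varepsilon$ and $L_ju\ge\varepsilon/r_j\ge\varepsilon^2/C$. This contradicts (MP). ∎

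Set $f_0=\prod (r_j/(1+r_j))^{n_j}$.

**Lemma 2.** *Every saddle solution satisfies $0\le p_j\le n_j$, has bounded derivatives of all orders, and satisfies*
$$\tilde f>0,\qquad |\nabla\log\tilde f|\le C,\qquad C^{-1}f_0\le f\le Cf_0.$$
*The bounds depend only on $\lambda$ and $n$.*

*Proof.* Apply Lemma 1 successively to $-p_j$, $p_j-n_j$ and $n_j-p_j-n_jr_j$. This gives $0\le p_j\le n_j$ and a bound on $A$. Since $d^*A=0$, interior elliptic estimates for (GL) bound all derivatives.

Next,
$$\Delta\tilde f+\sum\frac{2n_j}{r_j}\partial_j\tilde f=W\tilde f,\qquad W=\sum\frac{p_j^2-n_j^2}{r_j^2}-\frac\lambda2(1-f^2).$$
The function $W$ is bounded, and the operator on the left is the Laplacian on $\prod_{i=1}^N\mathbb R^{2n_i+2}$. Harnack's inequality and the gradient estimate give $\tilde f>0$ and $|\nabla\log\tilde f|\le C$.

Where all $r_j$ are large and $f\le1/2$, equation (2) gives $-\Delta f\ge\lambda f/4$. This cannot hold throughout a ball whose first Dirichlet eigenvalue is below $\lambda/4$. Hence every point lies within bounded distance of a point where all $r_j\ge1$ and $1/2\le f\le1$. The bound on $\nabla\log\tilde f$ now gives $C^{-1}f_0\le f\le Cf_0$. ∎

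**Lemma 3.** *Suppose $f\ge cf_0$. If $p$ is smooth and invariant, $L_jp=f^2p$, and $|p|\le C(1+r_j)$, then $|p|\le C'e^{-\gamma r_j}$ for some $\gamma>0$.*

*Proof.* Choose a bounded smooth radial function $\eta$ on $\mathbb R^2$ with $\Delta\eta\ge1$ near $0$ and $\Delta\eta\ge-1/(2N)$ everywhere. It suffices to prescribe a suitable compactly supported $\Delta\eta$ with integral zero.

For large $C_0$, the function $Y=C_0-\sum_{i\in I\setminus\{j\}}\eta(r_i)$ satisfies $Y\ge1$ and $(\Delta-f^2)Y\le-1/2$ on $\{r_j\ge1\}$. Indeed, either some $r_i$ is small or $f$ is bounded below. Thus, for small $\gamma$,
$$(L_j-f^2)(Ye^{\pm\gamma r_j})\le-\tfrac14e^{\pm\gamma r_j}\quad\text{on }\{r_j\ge1\}.$$
By (MP), $|p|\le Y(Ce^{-\gamma r_j}+\varepsilon e^{\gamma r_j})$ there, for every $\varepsilon>0$. ∎

For a saddle solution, Lemma 3 gives the decay of $p_j$. On $\{\min r_j\ge1\}$ we have $f\ge c$ and
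$$-\Delta(1-f)+\tfrac\lambda2f(1+f)(1-f)=f\sum p_j^2/r_j^2.$$
Comparison with $C\sum e^{-cr_j}$ gives the decay of $1-f$. Interpolation with the derivative bounds gives the decay of the energy density.

**Compactness.** Take a sequence of saddle solutions of type $n$ and points $x_k$. Along a subsequence, each $r_j(x_k)$ with $j\in I$ is bounded or tends to infinity. Recenter the divergent coordinates and the coordinates outside $I$. For each divergent coordinate, gauge away $n_j\theta_j$.

By Lemma 2, a subsequence converges locally smoothly to a saddle solution of type $n'$. Here $n'$ is obtained by replacing the entries of $n$ at the divergent coordinates by zero. The quotients $\psi/z^{n'}$ converge as well.

### Uniqueness

We use the sweeping method, with dilations. For $\tau\ge1$, set
$$f^\tau(x)=\tau f(\tau x),\qquad p_j^\tau(x)=p_j(\tau x).$$
This pair solves (2) with $1-f^2$ replaced by $\tau^2-(f^\tau)^2$.

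Consider the finitely many types obtained from $n$ by replacing some entries, possibly none, by zero. Call $\tau$ *good* if $\hat f\le f^\tau$ whenever $(f,p)$ and $(\hat f,\hat p)$ are saddle solutions of the same such type. The good set is closed, and it contains all large $\tau$ by Lemma 2.

Suppose that a good $\tau>1$ is a limit of numbers $\tau_k$ that are not good. Choose solutions and points with $\hat f_k(x_k)>f_k^{\tau_k}(x_k)$. Apply compactness to $\hat f_k$ along $x_k$ and to $f_k$ along $\tau_kx_k$. We obtain two solutions of the same type for which the smooth function $H=\hat f/f^\tau$ attains its maximum value $1$.

Since $\hat f\le f^\tau$,
$$L_j(p_j^\tau-\hat p_j)\ge \hat f^2(p_j^\tau-\hat p_j).$$
Lemma 1 gives $p_j^\tau\le\hat p_j$. At the maximum point of $H$,
$$0\ge\Delta H+2\nabla\log f^\tau\cdot\nabla H=\sum\frac{\hat p_j^2-(p_j^\tau)^2}{r_j^2}+\frac\lambda2(\tau^2-1)>0,$$
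where the expressions extend continuously to the axes. This is a contradiction.

The good set is therefore open and closed in $(1,\infty)$, so it also contains $1$. Interchanging the two solutions gives $\hat f=f$. Lemma 1 then gives $\hat p_j=p_j$.

### Existence

We may assume that all $n_j>0$. For $f,p_j\ge0$, system (2) is cooperative in $(f,-p_j)$. In this order,
$$\Big(\prod F^{(n_j)}(r_j),\ \big(P^{(n_j)}(r_j)\big)_j\Big)$$
is a supersolution. This follows from $\sum(1-s_j)\ge1-\prod s_j$ and $\prod s_i\le s_j$ for $s_j\in[0,1]$.

For a subsolution, let $\chi_j=(r_j^2/(r_j^2+L))^{n_j/2}$. Then
$$-\frac{\Delta\chi_j}{\chi_j}+\frac{n_j^2}{r_j^2}=\frac{2n_jL+n_j^2(r_j^2+2L)}{(r_j^2+L)^2}\le\frac{4n_j^2}{L}(1-\chi_j^2).$$
For large $L$, the pair $(\prod\chi_j,(n_j)_j)$ is thus a subsolution, and $\chi_j\le F^{(n_j)}$.

Monotone iteration on the cubes $[1/k,k]^N$ in the radial variables, followed by $k\to\infty$, gives a solution of (2) on $\{z^n\ne0\}$ with
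$$\prod\chi_j\le f\le\prod F^{(n_j)},\qquad P^{(n_j)}\le p_j\le n_j.$$
These inequalities show that $\psi$, $A$, $\Delta\psi=W\psi$ and $\Delta A=-f^2\sum p_jd\theta_j$ are bounded. The codimension-two set $\{z^n=0\}$ is therefore removable, and elliptic regularity gives a smooth solution.

Finally, compactness and uniqueness show that $U_n$ converges, up to gauge, to the planar vortex of degree $n_j$ when $r_j$ stays bounded and the other radii tend to infinity. Together with the exponential bound on $e(U_n)$, this gives the energy limit. ∎

## 3. Inequalities for the planar vortex

In this section $\lambda\ge1$, $t=\lambda-1$, and integrals are over $\mathbb R^2$. Write $F,P,E$ for the profiles and energy of the degree-one vortex, and $e$ for its energy density. Define
$$\rho=F^2,\quad \mu=1-\rho,\quad B=-\frac{P'}r,\quad a=\frac{rF'}F,\quad \kappa=\frac{P^2-a^2}{r^2},$$
$$m=\int\mu,\qquad M=\int\mu^2,\qquad \nu=\frac E{2\pi},\qquad E_2=\int r^2e.$$
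Then $a(0)=P(0)=1$, and the equations are
$$P'=-rB,\qquad B'=-\frac{\rho P}r,\qquad \rho'=\frac{2\rho a}r,\qquad a'=r\Big(\kappa-\frac{\lambda\mu}2\Big).\tag{3}$$

Scaling gives $\int B^2=\lambda M/4$. Testing the first equation of (GL) with $\psi$, and integrating $a'/r$, we obtain
$$\int|\nabla_A\psi|^2=\frac\lambda2(m-M),\qquad E=\frac{\lambda m}2,\qquad \int\kappa=E-2\pi.\tag{4}$$

The deviations from the self-dual equations are $q=P-a$ and $\sigma=B-\mu/2$. With $X=t\mu/2-\sigma$, they satisfy
$$\frac{q'}r=X-\kappa,\qquad \sigma'=-\frac{\rho q}r,\qquad X'=\frac{\rho(q-ta)}r.\tag{5}$$

The sign in the next lemma is due to [GS]. We include a proof.

**Lemma 4.** *We have $q,\sigma,\kappa\ge0$, and all three vanish when $\lambda=1$.*

*Proof.* Suppose $q<0$ on a maximal interval $(r_0,r_1)$. Then $X$ is strictly decreasing there. With $v=\exp\int_1^r(P+a)\,ds/s$, we have $(vq)'=vrX$.

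Since $vq$ vanishes at $r_0$, the function $X$ is negative at points arbitrarily close to $r_0$, hence throughout the interval. Thus $vq$ decreases and $r_1=\infty$. This contradicts $X\to0$.

So $q\ge0$, and $\sigma$ decreases to zero. When $t=0$, the same argument applies to $(-q,-X)$. ∎

In particular, $0<a\le P\le1$.

**Lemma 5.** *We have $1\le\nu\le(4+3\sqrt\lambda)/7$. Consequently $\nu^2\le1+3t/7$.*

*Proof.* The lower bound follows from (4) and Lemma 4.

For the upper bound, first take $\lambda=1$, so that $F'=FP/r$ and $P'=-r\mu/2$. The function $y=F'-\mu/2$ tends to zero and satisfies
$$y'=Fy-F'(1-P)/r\le Fy.$$
Hence $y\ge0$, and
$$\Big(\log\frac\mu P\Big)'=\frac{r(\mu^2-4F'^2)}{2P\mu}\le0.$$
Chebyshev's integral inequality for the decreasing functions $\mu/P$ and $P$, with measure $\mu P\,dx$, gives
$$\int\mu^2P\int\mu P\ge M\int\mu P^2.$$
The first-order equations give $\int\mu P=2\pi$, $\int\mu P^2=4\pi/3$ and $\int\mu\rho P=M/2$. Thus $2\pi(2\pi-M/2)\ge4\pi M/3$, so $M\le12\pi/7$.

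Now dilate this self-dual vortex by $x\mapsto\lambda^{1/4}x$ and use it as a radial competitor at coupling $\lambda$. Its energy is $2\pi+(\sqrt\lambda-1)M/2$, which proves the upper bound. The last assertion follows by convexity of the square. ∎

**Lemma 6.** *We have*
$$2\pi E_2-\frac{\lambda m^2}2\ge\frac{64\pi^2t}{35\lambda}.$$

*Proof.* Let $S=\int(\rho a^2+\lambda r^2\mu^2/4)$. Integrating $(r^2PB)'/r$ gives
$$\int(r^2B^2+\rho P^2)=2\int PB=2\pi.$$
Hence $E_2=2\pi+S$. Integrating $(r^2\mu a)'/r$ and $aa'/r$ gives
$$S=\int\mu a+\frac12\int r^2\mu\kappa,\qquad \lambda\int\mu a=2\pi+2\int\kappa a.$$
By (3), the function $T=B^2-\lambda\mu^2/4-\rho\kappa$ satisfies $T'=2\rho\kappa/r$. Therefore $\int r^2T=-\frac12\int r^2\rho\kappa$, and
$$2\pi-S=\int r^2(T+2\rho\kappa)=\frac32\int r^2\rho\kappa.$$
For $\Psi=2a+\lambda r^2\mu/2+\lambda r^2\rho/4$, these identities yield
$$\int\kappa\Psi=\lambda S-2\pi+\frac\lambda6(2\pi-S).$$

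On the other hand, $\Psi(0)=2$ and
$$\Psi'=2r\kappa+\tfrac\lambda2r\rho(1-a)\ge2r\kappa.$$
Thus $\Psi(r)\ge2+\pi^{-1}\int_{|x|<r}\kappa$. By (4),
$$\int\kappa\Psi\ge2(E-2\pi)+\frac{(E-2\pi)^2}{2\pi}=\frac{E^2}{2\pi}-2\pi.$$
It follows that $2\pi\lambda S\ge\frac65E^2-\frac45\pi^2\lambda$. Hence
$$\lambda\Big(2\pi E_2-\frac{\lambda m^2}2\Big)=4\pi^2\lambda+2\pi\lambda S-2E^2\ge\frac{16\pi^2}5(\lambda-\nu^2).$$
Lemma 5 gives $\lambda-\nu^2\ge4t/7$. ∎

**Lemma 7.** *For $\lambda>1$,*
$$m\int\frac{(\rho q)^{3/2}}r\le2\pi^2\Big(\frac t\lambda\Big)^{3/2},\qquad m^2\sup_{r>0}\frac{Fq^{3/2}}r\le1.54\,\pi^2\Big(\frac t\lambda\Big)^{3/2}.$$

*Proof of the first estimate.* Since $m=4\pi\nu/\lambda$, (5) gives
$$\int\rho q=2\int\sigma=4\pi-m\le4\pi t/\lambda.$$
Also $(\rho q)^{3/2}/r=|\sigma'|(\rho q)^{1/2}$. By Cauchy–Schwarz, it suffices to prove
$$\int\sigma'^2\le\frac{\pi t^2}{16\nu^2}.\tag{6}$$

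From (5), $-\Delta\sigma=\rho X-\rho q^2/r^2$. Testing with $\sigma\ge0$ gives
$$\int\sigma'^2\le\int\rho\sigma\Big(\frac{t\mu}2-\sigma\Big)\le\frac{t^2}{16}\int\rho\mu^2\le\frac{t^2m}{64}=\frac{\pi t^2\nu}{16\lambda}.$$
If $\lambda\le64$, Lemma 5 and concavity of $s^{2/3}$ on $[1,8]$ give $\nu^3\le\lambda$. This proves (6).

If $\lambda\ge64$, then $\nu\le\sqrt\lambda/2$, so $32\nu^3\le t^2$. In this case (6) follows from $\int\sigma'^2\le\int\rho P^2/r^2\le2\pi\nu$.

*Proof of the second estimate.* By (3) and (5),
$$q'/r\le t\mu/2-\kappa\le-(t/\lambda)\,a'/r.$$
Therefore
$$\lambda q\le t(1-a).\tag{7}$$

The function $w=Fq^{3/2}/r$ vanishes at $0$ and at infinity, so we may work at a positive maximum. Put $\phi=q/r^2$ and $\gamma=P+(2+a)/3$. Then
$$\frac{w'}w=\frac{3r}{2q}(X-\gamma\phi).$$
At the maximum, $X=\gamma\phi$, $X'\le(\gamma\phi)'$, and $q'/r=\frac23(1-a)\phi\ge0$. Consequently,
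$$a'=P'-q'\le0,\qquad \gamma'\le0,\qquad r\phi'=-\tfrac23(2+a)\phi.$$
Since $\gamma\ge\frac23(1+2a)\ge2a$, we obtain
$$4a\phi\le2X\le t\mu,\qquad \rho(ta-q)=-rX'\ge\tfrac49(2+a)(1+2a)\phi\ge4a\phi.$$

Set $x=q/t$ and $y=4a\phi/(t\rho)$. The last two inequalities and (7) read
$$\rho\le\frac1{1+y},\qquad x+y\le a,\qquad \lambda x\le1-a.$$
Thus
$$x\le\frac{1-y}{1+\lambda}\le\frac{1-y}2,\qquad \frac xa\le\frac x{x+y}\le\frac{1-y}{1+y}.$$
By the arithmetic–geometric mean inequality for $4y,\,1-y,\,1-y$,
$$w^2=\frac{t^3\rho^2x^2y}{4a}\le\frac{t^3}{4(1+\lambda)}\,\frac{y(1-y)^2}{(1+y)^3}\le\frac{t^3}{54(1+\lambda)}.$$
Lemma 5 gives $\nu^4\le\lambda(1+\lambda)/2$. Hence $m^2w\le(16/\sqrt{108})\,\pi^2(t/\lambda)^{3/2}$, and $16/\sqrt{108}<1.54$. ∎

## 4. The energy of the crossing

Let $\lambda>1$ and $U=U_{(1,1)}$. Integrals are now over $\mathbb R^4$. A subscript $j$ on a planar function denotes evaluation at $r_j$. Define
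$$G=\frac f{F_1F_2},\qquad \delta_j=p_j-P_j,\qquad D=\rho_1\rho_2-f^2,\qquad h=\mu_1\mu_2-D.$$
By Theorem A, $0<G\le1$ and $\delta_j,D\ge0$.

**Lemma 8.** *The functions $1-G$ and $\delta_j/r_j^2$, and their derivatives, decay exponentially in $|x|$.*

*Proof.* Put $g=f/F_1$. Define a linear cooperative operator $\mathcal M=(\mathcal M_1,\mathcal M_2)$ by
$$\begin{aligned}\mathcal M_1(u,\delta)&=-\Delta u-\frac{2a_1}{r_1}\partial_1u+\frac\lambda2\rho_1g(1+g)u-\frac{g(p_1+P_1)}{r_1^2}\delta,\\ \mathcal M_2(u,\delta)&=-L_1\delta+\rho_1\delta-\rho_1(1+g)p_1u.\end{aligned}$$
Equation (2) gives $\mathcal M(1-g,\delta_1)=(gp_2^2/r_2^2,0)$.

We use a barrier built from the dilation field, as in the planar analysis of [M]:
$$u^*=1+a_1,\qquad \delta^*=r_1^2B_1+\varepsilon(1-P_1).$$
Here $\delta^*$ is comparable to $\rho_1$. If $g,p_1$ are replaced by $1,P_1$ in the coefficients, (3) gives
$$\mathcal M(u^*,\delta^*)=\big(\lambda-2\varepsilon P_1(1-P_1)/r_1^2,\ \varepsilon\rho_1\big).$$

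Fix $\varepsilon$ small. By compactness and uniqueness, $g\to1$ and $p_1-P_1\to0$ uniformly as $r_2\to\infty$. Thus $\mathcal M(u^*,\delta^*)\ge c(u^*,\delta^*)$ for $r_2\ge R_0$.

For small $\gamma$ and large $C$, the pair
$$(u,\delta)=(1-g,\delta_1)-Ce^{-\gamma r_2}(u^*,\delta^*)$$
is nonpositive on $\{r_2=R_0\}$ and satisfies $\mathcal M(u,\delta)\le0$ on $\{r_2\ge R_0\}$.

Let $s$ be the supremum of $\max(u/u^*,\delta/\delta^*)$ on this region. It is finite. If $s>0$, apply (MP) to a quotient whose supremum is $s$. The corresponding inequality, divided by $u^*$ or $\delta^*$, gives $0\ge cs$ in the limit. Hence $s\le0$.

Since $1-G\le1-g$ and $\delta_2\le p_2$, this proves the decay where $r_2\ge r_1$. The other region is symmetric. The derivative estimates follow by interpolation. ∎

We can therefore define the energy of the crossing,
$$V=\int\big(e(U)-e_1-e_2\big).$$

**Lemma 9.** *We have $\int D=m^2$.*

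*Proof.* For any solution in $\mathbb R^4$, the stress tensor
$$T_{kl}=e\,\delta_{kl}-2\operatorname{Re}\big(\nabla_{A,k}\psi\,\overline{\nabla_{A,l}\psi}\big)-2\sum_i(dA)_{ki}(dA)_{li}$$
is divergence free. Its trace is
$$2|\nabla_A\psi|^2+\lambda(1-|\psi|^2)^2=\Delta|\psi|^2+\lambda(1-|\psi|^2).$$
Subtract the tensors of the two planar vortices from that of $U$. The difference $\hat T$ decays exponentially and has trace $\Delta h-\lambda h$. Integrating $\operatorname{div}(\hat Tx)=\operatorname{tr}\hat T$ gives $\int h=0$. ∎

**Lemma 10.** *We have*
$$V+\frac{\lambda m^2}2=\int\Big[\rho_1\rho_2|\nabla G|^2+\frac\lambda4h^2+\sum_j\frac{|\nabla\delta_j|^2+f^2\delta_j^2-2(\rho_j-f^2)P_j\delta_j}{r_j^2}\Big].$$

*Proof.* Let $e_0$ be the energy density of the product configuration $(F_1F_2,P_1,P_2)$. By (4),
$$\int(e_0-e_1-e_2)=-\lambda m(m-M)+\frac\lambda4(2m^2-4mM+M^2)=-\frac{\lambda m^2}2+\frac\lambda4\int\mu_1^2\mu_2^2.$$

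We compute $\int(e(U)-e_0)$ term by term. The substitution $f=GF_1F_2$, as in [LM], and the planar equations give
$$\int\big(|\nabla f|^2-|\nabla(F_1F_2)|^2\big)=\int\Big[\rho_1\rho_2|\nabla G|^2+D\sum_j\Big(\frac{P_j^2}{r_j^2}-\frac\lambda2\mu_j\Big)\Big],$$
$$\int\frac{|\nabla p_j|^2-|\nabla P_j|^2}{r_j^2}=\int\frac{|\nabla\delta_j|^2-2\rho_jP_j\delta_j}{r_j^2}.$$
There are no boundary terms, by Lemma 8 and because $F_j=O(r_j)$ and $\delta_j=O(r_j^2)$. The remaining differences are
$$f^2p_j^2-\rho_1\rho_2P_j^2=-DP_j^2+f^2(2P_j\delta_j+\delta_j^2),$$
$$(1-f^2)^2-(1-\rho_1\rho_2)^2=D^2+2D(\mu_1+\mu_2-\mu_1\mu_2).$$
Adding these with weights $r_j^{-2}$ and $\lambda/4$ proves the identity. ∎

**Proposition 11.** *For every $\lambda>1$,*
$$V>-2\pi E_2+\frac{\pi^2t}{35\lambda}.$$

*Proof.* **Step 1: completing squares.** Following Bogomolny's method, we use
$$\rho_1\rho_2(\partial_jG)^2+\frac{f^2\delta_j^2}{r_j^2}\ge2\rho_1\rho_2G\,\partial_jG\,\frac{\delta_j}{r_j}=\partial_jh\,\frac{\delta_j}{r_j}+\frac{2(\rho_j-f^2)a_j\delta_j}{r_j^2}.$$
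Set $\beta=-\sum\partial_j\delta_j/r_j$. Integration by parts gives
$$\sum_j\int\partial_jh\,\frac{\delta_j}{r_j}=\int h\beta,\qquad \int\frac{\partial_1\delta_1\,\partial_2\delta_2}{r_1r_2}=\int\frac{\partial_2\delta_1\,\partial_1\delta_2}{r_1r_2}.$$
The second identity implies $\int\beta^2\le Q_1+Q_2$, where $Q_j=\int|\nabla\delta_j|^2/r_j^2$. Since $\lambda h^2/4+h\beta\ge-\beta^2/\lambda$, Lemma 10 yields
$$V+\frac{\lambda m^2}2\ge\sum_j\Big[\frac t\lambda Q_j-2\int(\rho_j-f^2)\,q_j\,\frac{\delta_j}{r_j^2}\Big].\tag{8}$$

**Step 2: the Sobolev inequality in dimension six.** Put $\varphi=\delta_1/r_1^2$. Integration by parts gives $Q_1=\int r_1^2|\nabla\varphi|^2$.

Regard $\varphi(r_1,r_2)$ as a function on $\mathbb R^4\times\mathbb R^2$. For such functions, six-dimensional measure corresponds to $\pi r_1^2\,d^4x$. The sharp Sobolev inequality [T] in $\mathbb R^6$ is
$$\|\nabla\varphi\|_2^2\ge6\pi(16/15)^{1/3}\|\varphi\|_3^2.$$
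It follows that
$$Q_1\ge6\pi^{2/3}\Big(\int r_1^2|\varphi|^3\Big)^{2/3}.$$
By Hölder's inequality, the term $j=1$ in (8) is at least
$$\frac t\lambda Q_1-2J^{2/3}\Big(\frac{Q_1}{6\pi^{2/3}}\Big)^{1/2}\ge-\frac{\lambda J^{4/3}}{6\pi^{2/3}t},\qquad J=\int\frac{\big((\rho_1-f^2)q_1\big)^{3/2}}{r_1}.$$

**Step 3: estimating $J$.** We have $0\le\rho_1-f^2=\rho_1\mu_2+D\le\rho_1$. Hence $(\rho_1-f^2)^{3/2}\le F_1(\rho_1\mu_2+D)$. Lemmas 7 and 9 give
$$J\le m\int_{\mathbb R^2}\frac{(\rho q)^{3/2}}r+m^2\sup\frac{Fq^{3/2}}r\le3.54\,\pi^2\Big(\frac t\lambda\Big)^{3/2}.$$
The same estimates hold for $j=2$. Since $3.54^4<157.1<5.4^3$, we conclude that
$$V+\frac{\lambda m^2}2>-\frac{9\pi^2t}{5\lambda}.$$
Add the inequality of Lemma 6 and use $\frac{64}{35}-\frac95=\frac1{35}$. ∎

## 5. Proof of Theorem B for λ > 1

We replace the crossing by a large neck, whose corresponding energy is at most $-2\pi E_2+o(1)$.

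**The surface.** Fix a smooth cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $\Lambda$, let $\Sigma$ be the union of the graph
$$z_2=\chi(|z_1|/\Lambda^3)\,\frac{\Lambda^2}{z_1},\qquad |z_1|\ge\Lambda,$$
and its image under $z_1\leftrightarrow z_2$. This is a smooth embedded annulus. Orient it so that both ends have their complex orientation.

Its second fundamental form satisfies $|\mathrm{II}|\le C\Lambda^2|x|^{-3}$, so $\int_\Sigma|\mathrm{II}|^4=O(\Lambda^{-2})$. The surface $\Lambda^{-1}\Sigma$ is uniformly $C^2$-close to the conic $z_1z_2=1$. Hence $\Sigma$ has an embedded tubular neighborhood of radius $c\Lambda$.

Let $R=3\Lambda^3$ and $\Omega_R=\{r_1,r_2<R\}$. Near $\partial\Omega_R$, the surface coincides with the coordinate planes. The area element of the graph is at most $1+\frac12|\nabla z_2|^2$. Integrating this bound, and applying Gauss–Bonnet to the annulus, gives
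$$\operatorname{Area}(\Sigma\cap\Omega_R)\le2\pi R^2+O(\Lambda^{-2}),\qquad \int_\Sigma K_\Sigma=-4\pi.\tag{9}$$

**The fields.** Put $\ell=\sqrt\Lambda$ and truncate the planar profiles:
$$\hat F=1-\chi(r/\ell)(1-F),\qquad \hat P=\chi(r/\ell)P.$$
Their planar energy density $\hat e$ satisfies
$$\int_{\mathbb R^2}\hat e=E+O(e^{-c\ell}),\qquad \int_{\mathbb R^2}r^2\hat e=E_2+O(e^{-c\ell}).$$

Pull the oriented normal bundle of $\Sigma$, with its connection $\nabla^\perp$, back to the tube of radius $3\ell$. Write $\xi$ for the normal displacement and $r=|\xi|$. Define the angular form $\Theta$ by $\nabla^\perp(\xi/r)=i\Theta\,\xi/r$, and set
$$\hat\psi=\hat F(r)\,\xi/r,\qquad \hat\nabla=\nabla^\perp-i(1-\hat P(r))\Theta.$$
These fields are smooth across $\Sigma$. For $r\ge2\ell$, the section $\hat\psi$ is parallel and has unit length, so the configuration extends by the vacuum. Every line bundle on $\mathbb R^4$ is trivial, so we obtain a smooth pair $\hat U$.

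**Its energy.** In normal coordinates, the horizontal and vertical spaces are orthogonal. The forms $dr$ and $r\Theta$ are an orthonormal vertical coframe. The form $d\Theta$ is horizontal, and the Ricci equation gives $|d\Theta|\le C|\mathrm{II}|^2$. The curvature of $\hat U$ is $-d(\hat P\Theta)$. Therefore
$$e(\hat U)=\hat e(r)+\hat P^2|d\Theta|^2.$$

The volume factor is $\det(\mathrm{Id}-\mathrm{II}_\xi)$. As in Weyl's tube formula, the Gauss equation shows that its average over a normal circle is $1+K_\Sigma r^2/2$. By (9), as $\Lambda\to\infty$,
$$\int_{\Omega_R}e(\hat U)\le2\pi R^2E-2\pi E_2+o(1).$$
By the definition of $V$,
$$\int_{\Omega_R}e(U)=2\pi R^2E+V+o(1).$$

**Matching.** On the shell $\Omega_{R+2}\setminus\Omega_{R-1}$, the pair $\hat U$ is gauge equivalent to (1) with profiles $(\hat F_1\hat F_2,\hat P_1,\hat P_2)$. The shell is simply connected, so the gauge transformation extends to the interior.

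By Lemma 8, in this gauge $\hat U-U=O(e^{-c\ell})$ in $C^1$ on the shell. Interpolating to $U$ between $\Omega_R$ and $\Omega_{R+1}$ therefore costs $O(R^3e^{-c\ell})=o(1)$.

We have constructed a compactly supported perturbation that lowers the energy by at least $V+2\pi E_2-o(1)$. Proposition 11 proves the assertion for $n=(1,1)$.

**General types.** If $\sum n_j\ge2$, then either two entries equal $1$ or some entry is at least $2$. By compactness and uniqueness, translates of $U_n$ converge locally smoothly, up to gauge, to the trivial extension of $U_{(1,1)}$ or of a planar vortex of degree at least $2$. Neither of these two solutions is minimizing, by the preceding argument and by [GS], respectively.

Their trivial extensions by $l$ real variables are not minimizing either. Indeed, apply an improving perturbation over a ball of radius $L$ in the extra variables, and cut it off in a layer of width one. The energy changes by $-cL^l+O(L^{l-1})$.

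Minimality passes to local smooth limits, so $U_n$ is not minimizing. ∎

## 6. The self-dual case

Let $\lambda=1$, and let $\omega$ be the Kähler form. Bradlow's identity [Br] writes the energy density as a sum of squares plus terms whose integrals are unchanged by compactly supported variations. The squares vanish exactly when
$$\bar\partial_A\psi=0,\qquad (dA)^{0,2}=0,\qquad \langle dA,\omega\rangle=\tfrac12(1-|\psi|^2).$$
Solutions of these equations are therefore minimizing solutions of (GL). The pair
$$\psi=\Phi e^{-u/2},\qquad A=\tfrac12\sum_{i=1}^N(u_{x_i}dy_i-u_{y_i}dx_i)$$
solves them if
$$\Delta u=1-|\Phi|^2e^{-u}.\tag{10}$$

**Proof of Theorem C.** We follow the barrier argument of [B] with a different supersolution. It is obtained by averaging, a device familiar from interpolation theory [BO].

Let $v=\log|\Phi|^2$, so that $\Delta v=4\pi|Z|$. Average $v$ over balls of radius $R$, and then convolve with a compactly supported radial mollifier. The resulting smooth function $\bar v$ satisfies
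$$\bar v\ge v,\qquad 0\le\Delta\bar v\le1-\eta$$
for some $\eta\in(0,1)$. Thus $\bar u=\bar v-\log\eta$ is a supersolution of (10).

On $B_k$, the function $|x|^2/(4N)-C_k$ is a smaller subsolution when $C_k$ is large. Hence there is a unique solution $u_k$ with boundary value $\bar u$, and $u_k\le\bar u$.

Off $Z$, we have $\Delta(v-u_k)=e^{v-u_k}-1$. The maximum principle gives $v\le u_k$, and so $0\le\Delta u_k\le1$. Since $v$ is locally integrable, interior estimates give a subsequence converging to a smooth entire solution with $v\le u\le\bar u$. This proves existence.

For the converse, any solution with divisor $Z$ satisfies $\Delta\log|\psi|^2\ge4\pi|Z|-1$. Suppose the infimum in the theorem exceeds $1$ and $|\psi|\le1$. Averaging $\log|\psi|^2$ as above gives a nonpositive function whose Laplacian is at least a positive constant. This is impossible on $\mathbb C^N$. ∎

**Proof of Theorem B for $\lambda=1$.** Bradlow's equations persist under trivial extension, so assume that all $n_j>0$. Take $\Phi=z^n$ in the construction above. Uniqueness on each ball makes $u$ invariant. The solution therefore has the form (1), with $p_j=n_j-r_j\partial_ju/2$.

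The function $\bar v$ is a sum of smooth radial functions of the $z_j$, each equal to $n_j\log r_j^2$ for large $r_j$. Thus $f^2=e^{v-u}\ge cf_0^2$. Also, $u-\bar v$ has bounded Laplacian and uniformly bounded $L^1$ norm on unit balls. Hence $\nabla u$ is bounded, and $|p_j|\le C(1+r_j)$.

By Lemma 3, each $p_j$ is bounded. This minimizing solution is therefore a saddle solution of type $n$, and it equals $U_n$ by Theorem A. ∎
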